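\documentclass[conference,a4paper]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bcap}{\mathsf{cap}}
\newcommand{\FK}{\mathsf{FK}}
\newcommand{\KM}{\mathsf{KM}}

\begin{document}

\title{Bounds on the Zero-Error List-Decoding Capacity of the $b/(k-1)$ Channel Beyond Fredman--Koml\'os}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code $C\subseteq[b]^n$ can be decoded without error into lists of size $k-1$ on the $b/(k-1)$ channel exactly when any $k$ of its words take $k$ different values in some coordinate. Its coordinates then form a family of perfect hash functions. Let $\pi_t$ be the probability that $t$ independent uniform symbols from $[b]$ are distinct. We prove that the asymptotic rate of such codes is at most $\min_{1\le t<k}\pi_t\log_2(eb/t)/(k-t)$.

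Fredman and Koml\'os (1984) proved the upper bound $\pi_{k-1}\log_2(b-k+2)$. To our knowledge, all later improvements gain only a bounded factor when $b\le k^{2-\epsilon}$. Our bound is smaller than theirs by a constant factor when $b-k\ge1$ is fixed and $k$ is large. For $b\le k^2$ it is smaller by a factor $\Omega(\log(b-k+2))$, and for $b=k^{1+c}$ with $0<c\le1$ by a factor $\Omega(k^c)$. In particular, at any constant load factor $k/b<1$ the capacity is $O(\pi_k)$, where $O(\pi_k\log k)$ was known. The case $b=k$ is not improved.
\end{abstract}

\section{Introduction}

Let $b\ge k\ge2$. The $b/(k-1)$ channel has input alphabet $[b]=\{1,\ldots,b\}$ and one output for each $(k-1)$-element subset of $[b]$. On input $x$ it may deliver any subset that contains $x$. When $b=k=q$, naming the subset amounts to naming the symbol it omits, and we obtain the $q/(q-1)$ channel. Any $k-1$ input words have a common output, so a decoder that never errs needs lists of size at least $k-1$. Such lists suffice precisely when no $k$ code-words have a common output. The resulting capacity, in the sense of Elias~\cite{E88}, is the central quantity in the theory of perfect hash families. All logarithms below are to base $2$.

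\begin{definition}[Code, Rate]
A set $C\subseteq[b]^n$ is a \emph{$(b,k)$-hash code} if for every $k$ distinct words of $C$ there is a coordinate in which they carry $k$ distinct symbols. Write $n(m,b,k)$ for the least length of such a code with $m$ words. The zero-error capacity of the $b/(k-1)$ channel with lists of size $k-1$ is
\[
\bcap(b,k)=\limsup_{m\to\infty}\frac{\log m}{n(m,b,k)}.
\]
\end{definition}

The bounds are expressed through the birthday probabilities
\[
\pi_t=\prod_{i=0}^{t-1}\Bigl(1-\frac ib\Bigr),\qquad p=\pi_k .
\]
A random code with a few words deleted gives the standard lower bound.

\begin{proposition}[\cite{FK84,KM88}]\label{prop:random}
We have
\[
\bcap(b,k)\ge\frac1{k-1}\log\frac1{1-p}\ge\frac p{k-1}.
\]
\end{proposition}

The basic upper bound is due to Fredman and Koml\'os~\cite{FK84}. K\"orner~\cite{K86} recast it in terms of graph entropy, and K\"orner and Marton~\cite{KM88} extended it using hypergraph entropy (see also Nilli~\cite{Nilli}).

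\begin{theorem}[\cite{FK84,KM88}]\label{thm:old}
We have $\bcap(b,k)\le\KM\le\FK$, where
\begin{align*}
\FK&=\pi_{k-1}\log(b-k+2),\\
\KM&=\min_{1\le t\le k-1}\pi_t\log\frac{b-t+1}{k-t}.
\end{align*}
\end{theorem}

Much work has gone into improving these values. Arikan~\cite{Arikan} and Dalai, Guruswami and Radhakrishnan~\cite{DGR} did so for $b=k=4$. Guruswami and Riazanov~\cite{GR} showed that $\FK$ is never tight for $k\ge4$. Costa and Dalai~\cite{CD} and Della Fiore, Costa and Dalai~\cite{DCD} obtained better values for many small pairs $(b,k)$, and Girardi \emph{et al.}~\cite{GDLD} recently improved the classical bound for $b=k=3$. In other directions, Chakraborty \emph{et al.}~\cite{CRRS} and Bhandari and Radhakrishnan~\cite{BR} extended the method of Fredman and Koml\'os to longer lists when $b=k$, and Li and Shi~\cite{LS} improved Proposition~\ref{prop:random} by a lower-order term in that case.

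For large $k$, the order of magnitude of the upper bound has not changed. If $b\ge k^{2+\epsilon}$, the bound $\bcap(b,k)\le(\log b)/(k-1)$ of Blackburn and Wild~\cite{BW} matches Proposition~\ref{prop:random} up to a constant depending on $\epsilon$. If $b\le k^{2-\epsilon}$, we know of no published bound that is $o(\FK)$. Indeed $\KM\ge\FK/4$ always, and in this range even the bound conjectured in~\cite{DCD} is at least $\FK/8$ for large $k$ (Proposition~\ref{prop:compare}). In particular, for hash tables with constant load factor $k/b<1$, the best upper bound has remained of order $p\log k$ (see, e.g., \cite{Bshouty}).

Our main theorem improves on this order.

\begin{theorem}[\textbf{Result}]\label{thm:main}
For all $b\ge k\ge2$ and $1\le t\le k-1$,
\[
\bcap(b,k)\le\frac{\pi_t}{t(k-t)}\log\frac{e\,b^t}{t!}
\le\frac{\pi_t}{k-t}\log\frac{eb}{t}.
\]
\end{theorem}

With $t=k-1$, the factor $\log(b-k+2)$ in $\FK$ is replaced by $\log(eb/(k-1))$, which stays bounded when $b=O(k)$. Smaller values of $t$ gain a further factor of about $b/k$.

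\begin{corollary}\label{cor:main}
\emph{(a)} If $k\le b\le k^2$, then
\[
\bcap(b,k)\le\frac{8k\log(2eb/k)}{b\log(b-k+2)}\,\FK
\le\frac{20\,\FK}{\log(b-k+2)}.
\]
\emph{(b)} If $s\ge1$ is fixed, $b=k+s$ and $k\to\infty$, then
\[
\bcap(b,k)\le\Bigl(\frac{1}{\ln(s+2)}+o(1)\Bigr)\FK .
\]
\emph{(c)} If $k\to\infty$ and $k/b\to\alpha\in(0,1)$, then
\[
\bcap(b,k)\le\Bigl(\frac{\log(e/\alpha)}{1-\alpha}+o(1)\Bigr)p .
\]
Moreover, $n(m,b,k)=\Omega_\alpha((\log m)/p)$ uniformly for $m\ge k^2$.
\end{corollary}

Thus, for large $k$, the Fredman--Koml\'os bound is off by at least a constant factor whenever $k<b\le k^2$, and by an unbounded factor once $b-k\to\infty$. The gain is already visible at small parameters, as Table~\ref{tab} shows.

\begin{table}[t]
\caption{Upper bounds on $\bcap(b,k)$, rounded up. The last column is the first bound of Theorem~\ref{thm:main} with $t=k-1$.}
\label{tab}
\centering
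\begin{tabular}{c|ccc}
$(b,k)$ & $\FK$ & Best listed in~\cite{DCD} & This paper\\ \hline
$(12,11)$ & $0.006131$ & $0.006131$ & $0.005997$\\
$(14,13)$ & $0.001219$ & $0.001219$ & $0.001173$\\
$(12,10)$ & $0.03095$ & $0.02978$ & $0.02620$\\
$(14,10)$ & $0.09090$ & $0.08332$ & $0.06736$\\
$(14,12)$ & $0.00718$ & $0.00712$ & $0.00590$\\
$(15,13)$ & $0.00336$ & $0.00335$ & $0.00273$
\end{tabular}
\end{table}

\subsection{Overview of our approach}

Write the code as an $m\times n$ matrix with one row per word. For a column $h$, let $h(x)$ be its entry in row $x$, and for a set $X$ of rows let $h(X)=\{h(x):x\in X\}$. Call $h$ \emph{live} for $X$ if $|h(X)|=|X|$. To bound the rate, we must show that a matrix with too many rows contains $k$ rows with no live column.

Fredman and Koml\'os begin with $k-2$ random rows. In each column that is still live, $b-k+2$ symbols are unused. They then look for two more rows that never show different unused symbols in such a column. The pigeonhole argument that finds this pair, Hansel's lemma~\cite{Hansel}, fixes one unused symbol per column. A row pays $\log(b-k+2)$ bits each time it has to match the fixed symbol, and it has $\log m$ bits to spend. This gives $\FK$. The same kind of price appears in~\cite{CRRS,BR}, where a troublesome column is disabled by keeping only the rows that show one particular symbol in it.

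Matching one specified symbol is more than we need. Given $k-1$ rows $X$, a further row kills a live column $h$ as soon as its symbol lies \emph{anywhere} in the set $h(X)$. This set occupies a constant fraction of the alphabet when $b=O(k)$, so the right price should be a constant number of bits. The difficulty is that an arbitrary code comes with no independence between its columns. It is not clear why any row outside $X$ should meet all these conditions at once.

We find such a row by applying the pigeonhole principle to sets of $k-1$ rows. Record which columns are live for $X$ and, for each of them, the unordered set $h(X)$. Record nothing about the other columns. If another set $X'$ has the same record, then any row of $X'\setminus X$ kills every live column of $X$. So the records are all distinct.

Put $t=k-1$. On average at most about $\pi_tn$ columns are live. Naming one of them together with its set costs about
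\[
\log\frac e{\pi_t}+\log\binom bt=\log\frac{e\,b^t}{t!}\le t\log\frac{eb}t
\]
bits. This is expensive, but there are $\binom mt$ sets, so about $t\log m$ bits are available. The factors $t$ cancel, leaving $\log(eb/t)$ bits per row for each live column. For $t<k-1$ we have room for $k-t$ additional rows, and we make each of them responsible for an equal share of the live columns.

\subsubsection*{\textbf{What is new?}}
As observed in~\cite{DCD}, the strongest earlier bounds for general $(b,k)$ all rest on Hansel's lemma or its hypergraph version, applied after some rows have been fixed. Our proof fixes no rows and uses neither that lemma nor graph entropy.

Two of its ingredients are classical. Bounding a code by counting the coordinatewise summaries of its $t$-sets goes back to work on superimposed codes~\cite{KS64} and on $k$-independent families~\cite{KS73}. Sharing the columns among several rows is the idea behind the bound of Blackburn and Wild~\cite{BW}, and we use it through the own-subset argument of Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}. Sharing alone would still leave a factor of order $\log b$, and would not change the order of the bound for $b=O(k)$. The new step is that the unordered symbol sets on the live columns already determine $X$. The cost of describing this exponentially sparse set of columns can then be divided among all $t$ rows.

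\section{Proof of the Result}

Throughout this section, $C$ is a $(b,k)$-hash code with $m\ge k$ rows and $n$ columns. Fix $t$ with $1\le t\le k-1$, and put
\[
j=k-t,\qquad \theta=\frac{t!}{b^t},\qquad
\rho=\pi_t\prod_{i=0}^{t-1}\Bigl(1-\frac im\Bigr)^{-1}.
\]
Note that $\theta\le1$, that $\theta\binom bt=\pi_t$, and that $\rho\ge\pi_t$. For a set $X$ of $t$ rows, let $W(X)$ be its set of live columns.

The only outside fact we use is the following inequality~\cite[\S2.22]{HLP}.

\begin{lemma}[Maclaurin]\label{lem:mac}
If $m_1,\ldots,m_b\ge0$ have sum $m$, then
\[
\sum_{S\subseteq[b],\,|S|=t}\ \prod_{a\in S}m_a\le\binom bt\Bigl(\frac mb\Bigr)^t .
\]
\end{lemma}

\begin{proposition}\label{prop:live}
The average of $|W(X)|$ over all $t$-sets $X$ of rows is at most $\rho n$.
\end{proposition}

\begin{proof}
Suppose that the symbol $a$ occurs $m_a$ times in column $h$. The number of $t$-sets for which $h$ is live is the left side in Lemma~\ref{lem:mac}. Their proportion among all $t$-sets is therefore at most $\binom bt(m/b)^t/\binom mt=\rho$. Now sum over the columns.
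\end{proof}

We want to identify $X$ from its symbol sets on a small part of $W(X)$. The parts that allow this get a name.

\begin{definition}[Private set]
A set $T\subseteq W(X)$ is \emph{private} for the $t$-set $X$ if there is no $t$-set $X'\ne X$ with $h(X')=h(X)$ for all $h\in T$.
\end{definition}

The hashing property enters through the next lemma.

\begin{lemma}[Covering Lemma]\label{lem:cover}
If $W(X)=T_1\cup\cdots\cup T_j$, then at least one of $T_1,\ldots,T_j$ is private for $X$.
\end{lemma}

\begin{proof}
Suppose that none is. For each $a\in[j]$, choose a $t$-set $X_a\ne X$ with $h(X_a)=h(X)$ for all $h\in T_a$. Since $|X_a|=|X|$, there is a row $y_a\in X_a\setminus X$. The set $X\cup\{y_1,\ldots,y_j\}$ has at most $t+j=k$ rows. As $m\ge k$, it is contained in a set $Y$ of exactly $k$ rows.

Let $h$ be any column. If $h\notin W(X)$, then two rows of $X$ have the same symbol in $h$. Otherwise $h\in T_a$ for some $a$, and
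\[
h(y_a)\in h(X_a)=h(X).
\]
So $y_a$, which is not in $X$, has the same symbol as a row of $X$. In both cases $|h(Y)|<k$. This contradicts the assumption that $C$ is a $(b,k)$-hash code.
\end{proof}

For $j=1$, the lemma says that $W(X)$ itself is private. For larger $j$, we apply it to a random cover and obtain many small private sets.

\begin{lemma}[Abundance Lemma]\label{lem:many}
Let $w=|W(X)|$ and $u=\lceil w/j\rceil$. Then $X$ has at least $j^{u-2}$ private sets of size $u$.
\end{lemma}

\begin{proof}
The set $X$ lies in some $k$-set, and a column that is live for that $k$-set is live for $X$. Hence $w\ge1$ and $1\le u\le w$.

Since $ju\ge w$, we can write $W(X)$ as a union of $j$ sets of size $u$, possibly overlapping. Apply one uniformly random permutation of $W(X)$ to all $j$ sets. The images still cover $W(X)$, so by Lemma~\ref{lem:cover} one of them is always private. Each image is a uniformly random $u$-subset of $W(X)$. By the union bound, at least a $1/j$ fraction of all $u$-subsets are private.

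Finally, $w\ge j(u-1)+1$. So $W(X)$ contains $u-1$ disjoint blocks of size $j$ and one further column. Choosing that column and one column from each block shows that $\binom wu\ge j^{u-1}$.
\end{proof}

It remains to count. Since $|W(X)|$ varies with $X$, we use a weighted count, as in Kraft's inequality.

\begin{lemma}[Counting Lemma]\label{lem:count}
We have
\[
\log\binom mt\le\frac{\rho n}{j}\log\frac e\theta+\frac{j-1}{j}\log\frac1\theta+2\log j .
\]
\end{lemma}

\begin{proof}
A \emph{record} consists of a set $T$ of columns together with a $t$-element set $S_h\subseteq[b]$ for each $h\in T$. Give it the weight $(\theta/j)^{|T|}$. The total weight of all records is
\begin{equation}\label{eq:total}
\Bigl(1+\frac\theta j\binom bt\Bigr)^n=\Bigl(1+\frac{\pi_t}j\Bigr)^n\le e^{\rho n/j}.
\end{equation}

If $T$ is private for $X$, assign to $X$ the record $\bigl(T,(h(X))_{h\in T}\bigr)$. By the definition of a private set, no record is assigned to two different $t$-sets.

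Let $w=|W(X)|$ and $u=\lceil w/j\rceil\le(w+j-1)/j$. By Lemma~\ref{lem:many} and $\theta\le1$, the weight assigned to $X$ is at least
\[
j^{u-2}\Bigl(\frac\theta j\Bigr)^u=\frac{\theta^u}{j^2}\ge\frac{\theta^{(w+j-1)/j}}{j^2}.
\]
The last expression is convex and non-increasing in $w$. By Jensen's inequality and Proposition~\ref{prop:live}, the total weight assigned to all $t$-sets is at least
\[
\binom mt\frac{\theta^{(\rho n+j-1)/j}}{j^2}.
\]
Compare this with~\eqref{eq:total} and take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep $b$, $k$ and $t$ fixed, let $m\to\infty$, and apply Lemma~\ref{lem:count} to a code of length $n=n(m,b,k)$. We have $\rho\to\pi_t$ and $\log\binom mt=t\log m-O(1)$. The last two terms in the lemma do not depend on $m$. Hence
\[
\limsup_{m\to\infty}\frac{\log m}{n}\le\frac{\pi_t}{tj}\log\frac e\theta ,
\]
which is the first bound. Induction on $t$, using $(1+1/t)^t\le e$, gives $t!\ge e(t/e)^t$. Therefore
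\begin{equation}\label{eq:stirling}
\frac e\theta=\frac{e\,b^t}{t!}\le\Bigl(\frac{eb}t\Bigr)^t ,
\end{equation}
and the second bound follows.
\end{proof}

Corollary~\ref{cor:main} follows by choosing $t$; the calculation is in the appendix.

Two problems remain open. First, when $b=k$, the choice $t=k-1$ gives only $(\log e+o(1))\,\FK$, so we obtain nothing new for the $q/(q-1)$ channel. Second, the order of the capacity is still not determined. At constant load factor, the ratio between the upper and lower bounds has dropped from order $k\log k$ to order $k$. Closing it would require either an argument that goes beyond the distinctness of records or codes much better than random ones.

\appendix

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We use the identity $\pi_{k-1}=pb/(b-k+1)$.

\emph{(a)} We first show that
\begin{equation}\label{eq:uniform}
\bcap(b,k)\le\frac{8k}{b}\,\pi_{k-1}\log\frac{2eb}k .
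\end{equation}
If $b\le2k$, apply Theorem~\ref{thm:main} with $t=k-1\ge k/2$ and note that $8k/b\ge1$.

If $2k<b\le k^2$, put $j=\lfloor b/(2k)\rfloor$ and $t=k-j$. Then $j\ge b/(4k)$ and $t\ge k/2$. Also,
\[
\frac{\pi_{k-1}}{\pi_t}\ge\frac{p}{\pi_t}=\prod_{i=t}^{k-1}\Bigl(1-\frac ib\Bigr)\ge1-\frac{jk}b\ge\frac12 .
\]
Theorem~\ref{thm:main} again gives~\eqref{eq:uniform}, which is the first inequality of (a). The second holds because $x^{-1}\log(2ex)$ is decreasing for $x\ge1$ and $8\log(2e)<20$.

\emph{(b)} With $t=k-1$, the ratio of our second bound to $\FK$ is $\log(eb/(k-1))/\log(s+2)$. This tends to $1/\ln(s+2)$, which is less than $1$ for every $s\ge1$.

\emph{(c)} Take $t=k-1$. The bound on the capacity follows from $\pi_{k-1}/p\to1/(1-\alpha)$.

Now let $m\ge k^2$. Since $j=1$, Lemma~\ref{lem:count}, inequality~\eqref{eq:stirling} and $\binom mt\ge(m/t)^t$ give
\[
\log\frac mt\le\rho n\log\frac{eb}t .
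\]
Here $\log(m/t)\ge\frac12\log m$. Moreover,
\[
\frac{\pi_t}{\rho}\ge1-\frac{t(t-1)}{2m}\ge\frac12 .
\]
Consequently, for all $b\ge k\ge2$ and $m\ge k^2$,
\[
n(m,b,k)\ge\frac{\log m}{4\,\pi_{k-1}\log\bigl(eb/(k-1)\bigr)} .
\]
This is $\Omega_\alpha((\log m)/p)$ when $k/b\to\alpha$.
\end{proof}

The last proposition justifies the comparison with earlier work made in the introduction. Let $K_t=\pi_t\log\frac{b-t+1}{k-t}$, so that $\KM=\min_tK_t$. The bound conjectured in~\cite[Conjecture~1]{DCD} is
\[
\mathsf{D}=\min_{3\le t\le k-1}\Bigl(\frac1{K_t}+\frac1{\log(b/(t-2))}\Bigr)^{-1}.
\]

\begin{proposition}\label{prop:compare}
For all $b\ge k\ge2$ we have $\KM\ge\FK/4$. If $\epsilon>0$ is fixed, $b\le k^{2-\epsilon}$ and $k$ is large enough, then $\mathsf{D}\ge\FK/8$.
\end{proposition}

\begin{proof}
Put $\sigma=b-k+1$ and $j=k-t$. Then $K_t=\pi_t\log(1+\sigma/j)$ and $\FK=\pi_{k-1}\log(1+\sigma)$.

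If $j\le\sigma^{2/3}$, then
\[
\log(1+\sigma/j)\ge\log(1+\sigma^{1/3})\ge\tfrac13\log(1+\sigma).
\]
Since $\pi_t\ge\pi_{k-1}$, we get $K_t\ge\FK/3$.

If $j>\sigma^{2/3}$, then $\sigma<j^{3/2}\le(k-1)\sqrt j$, and so $b\le(k-1)(1+\sqrt j)$. The $j-1$ integers $t,\ldots,k-2$ have average at least $(k-1)/2$. Hence
\[
\frac{\pi_t}{\pi_{k-1}}\ge\exp\Bigl(\frac{(j-1)(k-1)}{2b}\Bigr)\ge e^{(\sqrt j-1)/2}.
\]
By concavity, $\log(1+\sigma/j)\ge j^{-1}\log(1+\sigma)$. For $x>0$, the function $x^{-2}e^{(x-1)/2}$ is smallest at $x=4$, where it equals $e^{3/2}/16>1/4$. Thus $K_t\ge\FK/4$ in this case too.

Finally, suppose that $b\le k^{2-\epsilon}$. For large $k$ and $3\le t\le k-1$,
\[
\FK\le e^{-(k-1)(k-2)/(2b)}\log b\le\frac1k\le\log\frac b{t-2}.
\]
So both $K_t$ and $\log(b/(t-2))$ are at least $\FK/4$, which gives $\mathsf{D}\ge\FK/8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{E88}
P.~Elias, ``Zero error capacity under list decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~5, pp.~1070--1074, 1988.

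\bibitem{FK84}
M.~L. Fredman and J.~Koml\'os, ``On the size of separating systems and families of perfect hash functions,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~5, no.~1, pp.~61--68, 1984.

\bibitem{KM88}
J.~K\"orner and K.~Marton, ``New bounds for perfect hashing via information theory,'' \emph{European J. Combin.}, vol.~9, no.~6, pp.~523--530, 1988.

\bibitem{K86}
J.~K\"orner, ``Fredman--Koml\'os bounds and information theory,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~7, no.~4, pp.~560--570, 1986.

\bibitem{Nilli}
A.~Nilli, ``Perfect hashing and probability,'' \emph{Combin. Probab. Comput.}, vol.~3, pp.~407--409, 1994.

\bibitem{Arikan}
E.~Arikan, ``An upper bound on the zero-error list-coding capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1237--1240, 1994.

\bibitem{DGR}
M.~Dalai, V.~Guruswami, and J.~Radhakrishnan, ``An improved bound on the zero-error list-decoding capacity of the 4/3 channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, pp.~749--756, 2020.

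\bibitem{GR}
V.~Guruswami and A.~Riazanov, ``Beating Fredman--Koml\'os for perfect $k$-hashing,'' in \emph{Proc. ICALP}, 2019, arXiv:1805.04151.

\bibitem{CD}
S.~Costa and M.~Dalai, ``New bounds for perfect $k$-hashing,'' arXiv:2002.11025, 2020.

\bibitem{DCD}
S.~Della Fiore, S.~Costa, and M.~Dalai, ``Improved bounds for $(b,k)$-hashing,'' \emph{IEEE Trans. Inf. Theory}, 2022, arXiv:2012.00620.

\bibitem{GDLD}
F.~Girardi, S.~Della Fiore, L.~Lami, and M.~Dalai, ``Trifferent codes have exponential growth strictly below $3/2$,'' arXiv:2612.20309, 2026.

\bibitem{CRRS}
S.~Chakraborty, J.~Radhakrishnan, N.~Raghunathan, and P.~Sasatte, ``Zero error list-decoding capacity of the $q/(q-1)$ channel,'' in \emph{Proc. FSTTCS}, 2006, pp.~129--138.

\bibitem{BR}
S.~Bhandari and J.~Radhakrishnan, ``Bounds on the zero-error list-decoding capacity of the $q/(q-1)$ channel,'' in \emph{Proc. IEEE ISIT}, 2018, pp.~906--910, arXiv:1802.08396.

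\bibitem{LS}
S.~Li and M.~Shi, ``The probabilistic bound for perfect hashing is sharp only for binary alphabets,'' arXiv:2611.08230, 2026.

\bibitem{BW}
S.~R. Blackburn and P.~R. Wild, ``Optimal linear perfect hash families,'' \emph{J. Combin. Theory Ser. A}, vol.~83, pp.~233--250, 1998.

\bibitem{Bshouty}
N.~H. Bshouty, ``Linear time constructions of some $d$-restriction problems,'' arXiv:1406.2108, 2014.

\bibitem{Hansel}
G.~Hansel, ``Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables,'' \emph{C. R. Acad. Sci. Paris}, vol.~258, pp.~6037--6040, 1964.

\bibitem{KS64}
W.~H. Kautz and R.~C. Singleton, ``Nonrandom binary superimposed codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~10, no.~4, pp.~363--377, 1964.

\bibitem{KS73}
D.~J. Kleitman and J.~Spencer, ``Families of $k$-independent sets,'' \emph{Discrete Math.}, vol.~6, pp.~255--262, 1973.

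\bibitem{EFF}
P.~Erd\H{o}s, P.~Frankl, and Z.~F\"uredi, ``Families of finite sets in which no set is covered by the union of $r$ others,'' \emph{Israel J. Math.}, vol.~51, pp.~79--89, 1985.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd~ed. Cambridge University Press, 1952.

\end{thebibliography}

\end{document}
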